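# A SHARP MACAULAY BOUND FOR LIE ALGEBRAS AND FOR THE LOWER CENTRAL SERIES

Claude

*Autonomous unpublished manuscript*

Let $K$ be a field of characteristic $p\ge0$ and let $L=L_1\oplus L_2\oplus\cdots$ be a graded Lie algebra over $K$ generated by $L_1$. We call such an algebra **standard**, and we put $h_k:=\dim L_k$. We do not require $h_1$ to be finite.

The main example is $\big(\bigoplus_k\gamma_kG/\gamma_{k+1}G\big)\otimes K$, where $G$ is a group and $\gamma_kG$ is its lower central series. Another is the symbol algebra of an equiregular distribution, where the $h_k$ are the increments of the growth vector.

For commutative algebras, Macaulay [M] found the largest value that a Hilbert function can take in degree $k+1$ when its value in degree $k$ is given. His answer does not involve the number of variables. For Lie algebras, the classical estimates (Witt's formula and $h_{k+1}\le h_1h_k$) depend on $h_1$, and realization theorems such as Greenfeld's [G] describe growth only up to asymptotic equivalence.

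The closest earlier result corresponds to $k=2$. Heineken and Nikolova [H-N] showed that a capable group of prime exponent, whose centre equals its derived group and has rank $N$, needs at most $\binom N2+2N$ generators. For $k\ge3$ we know of no earlier bound for $h_{k+1}$ in terms of $k$ and $h_k$ alone.

Here we solve Macaulay's extremal problem for Lie algebras, in every degree and over every field. **For $k\ge2$, the largest value of $h_{k+1}$ among the standard Lie algebras with $h_k=N$ is**
$$\binom N2+c(k,p)\,N,\qquad\text{where}\quad c(k,p):=\begin{cases}k&\text{if }k=2\text{ or }(k,p)=(3,3),\\ k-1&\text{if }(k,p)=(4,5)\text{ or }(5,3),\\ k-2&\text{otherwise.}\end{cases}$$
The same bound holds for the lower central factors of any group, and for $p>0$ it is attained by finite $p$-groups.

Section 1 reduces the problem to Borel normed spaces of relations and derives a first estimate. It uses a Lie version of the count by largest variable which appears in Eliahou–Kervaire [E-K] and Bigatti [Bi].

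In Section 2 we obtain further relations from cyclic words, and we prove the upper bound (Theorem 2.4).

In Section 3 we construct algebras which attain it (Theorem 3.4).

Section 4 transfers the result to groups. It also gives the sharp bound for every $h_d$ when both $h_1$ and $h_2$ are known.

## 1. Borel normed subspaces of a free Lie algebra.

**Notations.** Let $X$ be a finite set of letters, $K\langle X\rangle$ the free associative algebra, and $F=F(X)\subseteq K\langle X\rangle$ the free Lie algebra. Long brackets are left-normed. For $u\in F$ and a word $w=y_1\cdots y_r$ we put
$$u\cdot w:=[u,y_1,\dots,y_r],$$
and we extend linearly in $w$. The dot applies to the whole product which follows it. If $v\in F$, then $u\cdot v=[u,v]$.

We write $D_{x\to y}$ for the derivation which sends the letter $x$ to $y$ and the other letters to $0$.

When a list of distinct letters $y_1,\dots,y_r$ is specified, $\delta(w)$ denotes the coefficient of $y_1\wedge\dots\wedge y_r$ in the image of $w$ in the exterior algebra.

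**Remark.** We shall use three elementary facts.

(a) An element of $F$ all of whose terms contain $x$ lies in the ideal generated by $x$, which is $x\cdot K\langle X\rangle$.

(b) If $y$ does not occur in $w$, the terms of $y\cdot w$ which begin with $y$ add up to $yw$.

(c) Let $P$ be a word. In the exterior algebra $y\cdot P$ becomes $2yP=-2Py$ if $P$ has length $1$, and it becomes $0$ if $P$ is longer, because even elements are central.

**Theorem 1.1. Lazard** (see [Bou]). *Let $X$ be the disjoint union of $Y$ and $Z$. The ideal of $F$ generated by $Y$ is the free Lie algebra on the elements $y\cdot w$, where $y\in Y$ and $w$ is a word in $Z$.*

Thus, if $F^{(d)}$ is the part of degree $d$ in $Y$, these elements are a basis of $F^{(1)}$, and the bracket identifies $\bigwedge^2F^{(1)}$ with $F^{(2)}$.

**Definition.** Let $K$ be algebraically closed, $X=\{x_1,\dots,x_n\}$ and $k\ge2$. A subspace $I\subseteq F_k$ is **Borel normed** if it is mapped into itself by every substitution $x_i\mapsto\sum_{j\ge i}a_{ij}x_j$. By density it is enough to consider the invertible ones.

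**Proposition 1.2.** *Let $K$ be algebraically closed and let $L$ be standard with $h_1=n$ finite. There is a Borel normed $I\subseteq F_k$ such that $F/(I)$ has dimension $h_k$ in degree $k$, and dimension at least $h_d$ in every degree $d>k$.*

*Proof.* Let $J$ be the kernel of $F_k\to L_k$. Then $L$ is a quotient of $F/(J)$. By Borel's fixed point theorem [Bo, 10.4], the closure of the $GL_n$-orbit of $J$ in the Grassmannian contains a point $I$ fixed by the triangular group. The dimension of $(J)_d=J\cdot K\langle X\rangle_{d-k}$ is constant on the orbit and lower semicontinuous on the Grassmannian. Hence $\dim(I)_d\le\dim(J)_d$. ∎

**Remark.** Finitely many elements of a standard algebra lie in a finitely generated standard subalgebra, and extension of scalars preserves dimensions. So, to bound $h_d$ ($d>k$) by an increasing function of $h_k$, we may assume that $L=F/(I)$ with $I$ Borel normed. We make this assumption up to Proposition 1.5 inclusive.

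Since $I$ is stable under diagonal matrices, $L$ is graded by multidegrees $\alpha\in\mathbf N^n$. Since $I$ is stable under $x_i\mapsto x_i+ax_j$ for all $a\in K$, we have
$$D_{x_i\to x_j}I\subseteq I\qquad(i<j).\tag1$$
We call $\alpha$ **multilinear** if its entries are $0$ or $1$. The unit vectors are denoted by $e_i$.

**Lemma 1.3.** *Let $|\alpha|=k$ and $i<j$.*

*i) If $\alpha_i=0$ and $L_\alpha\ne0$, then $L_{\alpha'}\ne0$, where $\alpha'$ is obtained by exchanging the entries $i$ and $j$.*

*ii) If $\alpha_i=\alpha_j=1$ and $L_{\alpha+e_i-e_j}=0$, then exchanging $x_i$ and $x_j$ changes the sign, modulo $I$, of every $u\in F_\alpha$.*

*Proof.* i) The substitution $x_i\mapsto x_j$ maps $F_{\alpha'}$ onto $F_\alpha$ and $I$ into $I$.

ii) Replace $x_j$ by $x_i$ in $u$, obtaining $u'\in I$. Then $D_{x_i\to x_j}u'$ is the sum of $u$ and of its image under the exchange. Apply (1). ∎

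**Definition.** Let $m(\alpha):=\max\{i\mid\alpha_i>0\}$, and let $L_d[i]$ be the sum of the $L_\alpha$ with $|\alpha|=d$ and $m(\alpha)=i$. Put
$$m_i:=\dim L_k[i],\qquad m_{<i}:=m_1+\dots+m_{i-1}.$$
Finally put $b:=k$ if $k=2$ or $(k,p)=(3,3)$, and $b:=k-1$ otherwise.

**Proposition 1.4.** *We have $L_{k+j}[i]=L_k[i]\cdot K\langle x_1,\dots,x_i\rangle_j$. In particular $\dim L_{k+j}[i]\le i^jm_i$.*

*Proof.* By (a), $L_{k+j}[i]$ is spanned by brackets in $x_1,\dots,x_i$ which begin with $x_i$. The first $k$ entries of such a bracket form an element of $L_k[i]$. ∎

**Proposition 1.5.** *If $m_i\ne0$ and $i>b$, then $m_{i-1}\ne0$.*

*Proof.* Suppose $m_{i-1}=0$. Let $\alpha$ be any multidegree with $|\alpha|=k$, $m(\alpha)=i$ and $L_\alpha\ne0$.

If $\alpha_j=0$ for some $j<i$, take the largest such $j$ and exchange the entries $j$ and $i$. The result $\alpha'$ has $m(\alpha')=i-1$, against Lemma 1.3.i. Therefore $\alpha_1,\dots,\alpha_i$ are all positive. This forces $i=k$, $b=k-1$ and $\alpha=e_1+\dots+e_k$.

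It follows that $L_{\alpha+e_r-e_s}=0$ for all $r<s\le k$, since these multidegrees differ from $\alpha$ and have largest index $k-1$ or $k$. By Lemma 1.3.ii, every permutation of $x_1,\dots,x_k$ acts on $L_\alpha$ by its sign. So $L_\alpha$ is spanned by $u:=[x_1,\dots,x_k]$.

If $k=3$, the Jacobi identity gives $3u=0$, and $p\ne3$ because $b=k-1$.

If $k\ge4$, then $u=-x_4\cdot w$ with $w=[x_1,x_2,x_3]x_5\cdots x_k$. Hence $u=\pm\delta(w)u$, where $\delta$ refers to the letters of $w$. By (c), $\delta(w)=0$.

In both cases $u=0$, a contradiction. ∎

**Corollary 1.6.** *Let $L$ be any standard Lie algebra with $h_k=N$ finite, $k\ge2$. Then for all $j\ge1$*
$$h_{k+j}\le b^j+(b+1)^j+\dots+(b+N-1)^j.$$
*In particular $h_{k+1}\le\binom N2+bN$.*

*Proof.* Reduce to the Borel normed case. Let $i_1\le\dots\le i_N$ be the list in which each $i$ appears $m_i$ times. If $i_t>b$, then $b,\dots,i_t-1$ all appear earlier in the list, by Proposition 1.5. So $i_t\le b+t-1$ for every $t$. By Proposition 1.4, $h_{k+j}\le\sum_ti_t^{\,j}$. ∎

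## 2. Relations from cyclic words and the upper bound.

The link between cyclic words and relations among brackets, recalled in Lemma 2.1, is well known; see Kontsevich [K].

**Definition.** The space of **cyclic words** is the quotient of $K\langle X\rangle$ by the linear span of the commutators. Let $\langle u,v\rangle$ be the class of $uv$. A **tree** is a linear combination of elements $\langle u,v\rangle$ with $u,v\in F$.

Let $w\mapsto w^*$ be the anti-automorphism of $K\langle X\rangle$ which sends every letter to its negative. For $u,v,v'\in F$ we have $u^*=-u$ and
$$\langle u,v\rangle=\langle v,u\rangle,\qquad\langle u\cdot w,v\rangle=\langle u,v\cdot w^*\rangle.$$
Moreover $\langle[u,v],v'\rangle$ is alternating in its three arguments.

**Lemma 2.1.**

*i) A multihomogeneous tree which involves the letter $y$ has the form $\langle u,y\rangle$ with $u\in F$. If it has degree $1$ in $y$, then $u$ is unique.*

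*ii) Let $t$ be a tree in $X$ and let $y$ be a new letter. Define $\partial_xt\in F(X)$ by $D_{x\to y}t=\langle\partial_xt,y\rangle$. Then*
$$\sum_{x\in X}[\partial_xt,x]=0.$$

*Proof.* i) Use (a) and $\langle v,y\cdot w\rangle=\langle v\cdot w^*,y\rangle$. For uniqueness, note that a word with a single $y$ has just one rotation which ends with $y$.

ii) The same formula defines $\partial_xt\in K\langle X\rangle$ for any cyclic word $t$. Both $\sum_x(\partial_xt)x$ and $\sum_xx(\partial_xt)$ equal the sum of all the rotations of $t$, counted with multiplicity. ∎

The exceptional pairs $(4,5)$ and $(5,3)$ come from the next computation.

**Lemma 2.2.** *Let $P,Q$ be nonempty words such that $xPQy$ has no repeated letter. Then*
$$D_{x\to y}\big\langle[x\cdot P,x],\,x\cdot Q\big\rangle=\langle x\cdot W,x\rangle,\qquad\text{where}\quad W:=PyQ^*-(y\cdot P)Q^*-P(y\cdot Q).$$
*With respect to the letters of $PQy$,*
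$$\delta(W)=\begin{cases}\pm5&\text{if both }P\text{ and }Q\text{ have length }1,\\ \pm3&\text{if exactly one of them has length }1,\\ \pm1&\text{otherwise.}\end{cases}$$

*Proof.* The three occurrences of $x$ give
$$\langle[y\cdot P,x],x\cdot Q\rangle=-\langle x\cdot(y\cdot P)Q^*,x\rangle,$$
$$\langle[x\cdot P,y],x\cdot Q\rangle=\langle x\cdot PyQ^*,x\rangle,$$
$$\langle[x\cdot P,x],y\cdot Q\rangle=-\langle x\cdot P(y\cdot Q),x\rangle.$$
Now pass to the exterior algebra and use (c). The term $-(y\cdot P)Q^*$ becomes $2PyQ^*$ if $P$ has length $1$, and $0$ otherwise. The term $-P(y\cdot Q)$ becomes $-2PyQ=2PyQ^*$ if $Q$ has length $1$, and $0$ otherwise. Finally $\delta(PyQ^*)=\pm1$. ∎

**Proposition 2.3.** *Let $k\ge3$ and $(k,p)\ne(4,5),(5,3)$. Let $S=\{x,y_1,\dots,y_{k-2}\}$ and let $M$ be a graded quotient of $F(S)$. Suppose that some element of $F(S)$, of degree $2$ in $x$ and degree $1$ in each $y_i$, is nonzero in $M$. Then the map*
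$$(M_k)^S\longrightarrow M_{k+1},\qquad(u_z)_{z\in S}\longmapsto\sum_z[u_z,z]$$
*is not injective.*

*Proof.* For $k=3$ use the identity $[x,y_1,x,y_1]=[x,y_1,y_1,x]$.

Let $k\ge4$ and suppose that the map is injective. By Lemma 2.1.ii,
$$\partial_zt=0\ \text{ in }M\quad\text{for every }z\in S\text{ and every tree }t\text{ of degree }k+1\text{ in }S.\tag2$$
Add a letter $y=y_{k-1}$. Let $\mathbf T$ be the space of trees of degree $2$ in $x$ and degree $1$ in each of $y_1,\dots,y_{k-1}$. Define $\tau:\mathbf T\to M_k$ by sending $\langle u,y\rangle$ to the class of $u$. By hypothesis $\tau\ne0$.

Let $t\in\mathbf T$ and $i\le k-2$. Replace $y$ by $y_i$ in $t$, obtaining $t'$. Then $D_{y_i\to y}t'$ is the sum of $t$ and of its image under the exchange of $y_i$ and $y$. By (2), this exchange changes the sign of $\tau$. These exchanges generate all the permutations of $y_1,\dots,y_{k-1}$.

By Lemma 2.1.i and (a), every element of $\mathbf T$ has the form $\langle x\cdot W,x\rangle$, with $W$ multilinear in $y_1,\dots,y_{k-1}$. Therefore
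$$\tau\langle x\cdot W,x\rangle=\delta(W)\,v,\qquad\text{where}\quad v:=\tau\langle x\cdot y_1\cdots y_{k-1},x\rangle\ne0.$$
Write $y_1\cdots y_{k-2}=PQ$, where $P$ has length $1$ if $k=4,5$ and length $2$ if $k\ge6$. Apply (2), with $z=x$, to the tree of Lemma 2.2. We get $5v=0$ if $k=4$, $3v=0$ if $k=5$, and $v=0$ if $k\ge6$. Each of these is a contradiction. ∎

**Theorem 2.4.** *Let $L$ be a standard Lie algebra with $h_k=N$ finite, $k\ge2$. Then*
$$h_{k+1}\le\binom N2+c(k,p)N.$$

*Proof.* If $k=2$, or if $(k,p)$ is one of $(3,3),(4,5),(5,3)$, this is Corollary 1.6. We exclude these cases, so $b=k-1$. We may assume $L=F/(I)$ with $I\subseteq F_k$ Borel normed.

Put $f(t):=\binom t2+(k-2)t$. It is enough to prove, for every $i$,
$$\dim L_{k+1}[i]\ \le\ f(m_{<i}+m_i)-f(m_{<i})\ =\ m_i(m_{<i}+k-2)+\binom{m_i}2,\tag3$$
because the sum of these inequalities is the thesis.

By Proposition 1.4 the map
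$$\mu:(L_k[i])^i\longrightarrow L_{k+1}[i],\qquad(u_1,\dots,u_i)\longmapsto\sum_j[u_j,x_j]$$
is surjective. So (3) holds if $m_i=0$ or if $m_{<i}\ge i-k+2$.

If $m_i\ne0$, Proposition 1.5 gives $m_{<i}\ge i-k+1$. Thus we are left with the case $m_i\neq 0$ and $m_{<i}=i-k+1$. Here $i\ge k-1$ and, by the same Proposition,
$$m_j=0\ \text{ for }j\le k-2,\qquad m_j=1\ \text{ for }k-1\le j<i.\tag4$$
The right side of (3) is now $im_i-m_i+\binom{m_i}2$, which is at least $im_i-1$. So we only need to show that $\mu$ is not injective.

By (4) and Lemma 1.3.i, $L_\alpha=0$ whenever $|\alpha|=k$ and $\alpha$ involves at most $k-2$ letters. There are two cases.

*Case 1: some nonzero $L_\alpha\subseteq L_k[i]$ involves exactly $k-1$ letters.*

Let $S$ be the set of these letters and $M$ the subalgebra which they generate. Every nonzero multihomogeneous element of $M_k$ involves all of $S$, hence $M_k\subseteq L_k[i]$. One letter has degree $2$ in $\alpha$ and the others have degree $1$. By Proposition 2.3, the restriction of $\mu$ to $(M_k)^S$ is not injective.

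*Case 2: $\alpha$ is multilinear for every nonzero $L_\alpha\subseteq L_k[i]$.*

We show that this cannot happen. We have $i\ge k$, so $m_{k-1}=1$ by (4). By Lemma 1.3.i, $L_\alpha\ne0$ for $\alpha=e_1+\dots+e_{k-1}+e_i$. By Lemma 1.3.ii and the hypothesis of this case, the permutations of $x_1,\dots,x_{k-1}$ act on $L_\alpha$ by their sign. Hence, for $w$ multilinear in these letters,
$$x_i\cdot w=\delta(w)\,v\quad\text{in }L,\qquad\text{where}\quad v:=x_i\cdot x_1\cdots x_{k-1}.$$
By (a), $v\ne0$.

Let $r\in\{1,2\}$, let $P$ be the word $x_1\cdots x_{k-1}$ with $x_r$ omitted, and put $u_r:=[x_r\cdot P,x_r]$. Then
$$D_{x_r\to x_i}u_r=x_i\cdot\big(Px_r-(x_r\cdot P)\big).$$
By (c), the class of this element is $\pm v$ if $k\ge4$, and $\pm3v$ if $k=3$. It is nonzero, since $(k,p)\ne(3,3)$. So $u_r\notin I$, by (1).

Now $u_1$ and $u_2$ are nonzero elements of $L_k[k-1]$ with different multidegrees. This contradicts $m_{k-1}=1$. ∎

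## 3. Lie algebras of maximal growth.

**Definition.** Let $Z$ be a finite set of letters and $\varepsilon=\pm1$. A nonzero linear form $\chi$ on $K\langle Z\rangle_{k-1}$ is **admissible of sign $\varepsilon$** if

(A) $\chi(w^*)=\varepsilon\chi(w)$ for all $w$;

(B) whenever $\sum_{z\in Z}zw_z$ belongs to $F(Z)_k$, we have $\chi(w_z)=0$ for all $z$.

**Proposition 3.1.** *Let $p\ne2$, and let $\chi$ be admissible of sign $\varepsilon$ on $s$ letters. For every $N$ there is a subspace $I$ of degree $k$, in the free Lie algebra $F$ on $s+N$ letters, such that $F/(I)$ has $h_k=N$ and*
$$h_{k+1}\ge\begin{cases}\binom N2+(s+1)N&\text{if }\varepsilon=-1,\\[2pt] \binom N2+sN&\text{if }\varepsilon=1.\end{cases}$$

*Proof.* Let $Y$ be a set of $N$ new letters and use the notation of Theorem 1.1. Put
$$I:=\sum_{y\in Y}y\cdot\ker\chi\ +\ \sum_{d\ne1}F_k^{(d)}.$$
Then $h_k=N$. We examine the parts of $(I)_{k+1}=[I,F_1]$ of degrees $1$ and $2$ in $Y$.

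*Degree 1.* This part is spanned by the elements $y\cdot wz$ with $w\in\ker\chi$ and $z\in Z$, and by the elements $y\cdot u$ with $u\in F(Z)_k$. If $u=\sum zw_z$, then $u=-u^*=\sum w_z^*z$, and $w_z^*\in\ker\chi$ by (A) and (B). So the elements of the second kind are superfluous, and the quotient has dimension $sN$.

*Degree 2.* Let $V$ be the space with basis $Y$. Put $H:=\mathrm{Sym}^2V$ if $\varepsilon=-1$, and $H:=\bigwedge^2V$ if $\varepsilon=1$. Define $\omega:F^{(2)}_{k+1}\to H$ by
$$\omega[y\cdot P,\ y'\cdot Q]:=\chi(PQ^*)\,yy'.$$
By (A), the right side changes sign when the two arguments are exchanged. So $\omega$ is well defined by Theorem 1.1.

For $z\in Z$, and words $P,Q$ of total length $k-2$, we have
$$\omega\big[[y\cdot P,y'\cdot Q],z\big]=\big(\chi(PzQ^*)+\chi(P(Qz)^*)\big)\,yy'=0.$$
Moreover $\omega[y\cdot w,y']=\chi(w)yy'$. Thus $\omega$ is surjective and vanishes on the part of $(I)_{k+1}$ under consideration.

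Therefore $h_{k+1}\ge sN+\dim H$. ∎

**Definition.** Let $k\ge4$. Let $Z$ contain distinct letters $z_1,\dots,z_{k-3}$, and possibly others. Fix $x,x'\in Z$, not necessarily distinct. Add two letters $y,y'$, and let $\delta$ refer to the list $z_1,\dots,z_{k-3},y,y'$.

On words of length $k+1$ put $\theta_0(xwx'):=\delta(w)$, and let $\theta_0$ vanish on the words which are not of this form. For a cyclic word $t$, let $\theta(t)$ be the sum of $\theta_0$ over the $k+1$ rotations of $t$. Finally put
$$\chi_{x,x'}(w):=\theta\langle y\cdot w,y'\rangle\qquad\big(w\in K\langle Z\rangle_{k-1}\big).$$

**Lemma 3.2.** *The form $\chi=\chi_{x,x'}$ has the following properties.*

*i) $\chi(w^*)=-\chi(w)$.*

*ii) If $u=\sum zw_z\in F(Z)_k$, then $\chi(w_z)=-\theta\big(D_{z\to y'}\langle u,y\rangle\big)$. This is $0$ if $z$ is one of the $z_i$.*

*Proof.* i) Exchanging $y$ and $y'$ changes the sign of $\theta$, and $\langle y\cdot w^*,y'\rangle=\langle y'\cdot w,y\rangle$.

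ii) By (a) and (b), $D_{z\to y'}u=y'\cdot w_z$, which gives the formula.

Now let $z=z_i$. We check that $\theta_0$ vanishes on the image of $D_{z\to y'}$; this suffices, because the derivation commutes with rotations. Changing the first or the last letter of a word to $y'$ gives a word on which $\theta_0$ is $0$. The other terms contribute either $0$ or $\delta(D_{z\to y'}w)$, where $w$ is the inner part of the word. In the exterior algebra $D_{z\to y'}$ sends every monomial to a multiple of a monomial without $z$. So $\delta(D_{z\to y'}w)=0$. ∎

**Remark.** Let $t=\langle u,v\rangle$, where $u,v$ are brackets of letters. Then $\theta(t)$ can be computed as follows. Mark an occurrence of $x$ and a different occurrence of $x'$ in this expression. Treating them as new letters, write $t=\langle x\cdot W,x'\rangle$. By (b), the rotations which begin with the marked $x$ and end with the marked $x'$ add up to $xWx'$. Hence *$\theta(t)$ is the sum of the numbers $\delta(W)$ over all the markings.*

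We shall use this together with the identity
$$\langle y\cdot PxRx'Q,\ y'\rangle=\big\langle x\cdot(y\cdot P)R(y'\cdot Q^*),\ x'\big\rangle.\tag5$$
To check it, put $A:=y\cdot PxR=-x\cdot(y\cdot P)R$ and $B:=y'\cdot Q^*$. The left side is $\langle[A,x'],B\rangle=-\langle[A,B],x'\rangle$.

**Proposition 3.3.** *There is an admissible form of sign $-1$ on $s$ letters in each of the following cases:*

*i) $K=\mathbf Q$, $k=2$ or $4$, $s=1$;*

*ii) $K=\mathbf Q$, $k\ge5$, $s=k-3$;*

*iii) $(k,p)=(4,5)$ or $(5,3)$, $s=k-2$;*

*iv) $(k,p)=(3,3)$, $s=2$.*

*For $K=\mathbf Q$ and $k=3$ there is an admissible form of sign $1$ on one letter.*

*Proof.* For i), and for the last assertion, take $Z=\{z\}$ and $\chi(z^{k-1})=1$. Condition (B) holds because $F(Z)_k=0$.

ii) Take $Z=\{z_1,\dots,z_{k-3}\}$ and $\chi=\chi_{z_1,z_2}$. Lemma 3.2 gives (A) and (B).

To see that $\chi\ne0$, evaluate it on $w=z_1(z_1z_2\cdots z_{k-3})z_2$. There are four markings, and in each of them the marked $z_1$ precedes the marked $z_2$. By (5) and (c), a marking contributes an even integer unless $P$ and $Q$ are both empty. The marking of the first and last letters contributes $\delta(yz_1\cdots z_{k-3}y')=\pm1$. So $\chi(w)$ is odd.

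iii) Take $Z=\{x,z_1,\dots,z_{k-3}\}$ and $\chi=\chi_{x,x}$. For $W$ of degree $k-1$ we have $\delta(W^*)=(-1)^{\binom k2}\delta(W)=\delta(W)$. So, if $W$ does not involve $x$,
$$\theta\langle x\cdot W,x\rangle=\delta(W)+\delta(W^*)=2\delta(W).\tag6$$
By (5) and (6), $\chi(xz_1\cdots z_{k-3}x)=\pm2\ne0$.

By Lemma 3.2 it remains to prove that $\theta(D_{x\to y'}t)=0$ for every tree $t$ of degree $3$ in $x$ and degree $1$ in each of $z_1,\dots,z_{k-3},y$. Indeed, the other multidegrees contribute nothing to $\theta$.

By Lemma 2.1.i and Theorem 1.1, $t$ is a combination of trees
$$\langle[x\cdot P,x\cdot Q],x\rangle=-\langle[x\cdot P,x],x\cdot Q\rangle,$$
where $P$ and $Q$ have total length $k-2$. Such a tree is $0$ if $P$ or $Q$ is empty. Otherwise Lemma 2.2 applies, and it gives $\delta(W)=\pm5$ if $k=4$ and $\delta(W)=\pm3$ if $k=5$. In both cases $\delta(W)=0$ in $K$, and we conclude by (6).

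iv) Take $Z=\{z_1,z_2\}$ and $\chi=\delta$, with respect to $z_1,z_2$. Condition (A) is clear. The space $F(Z)_3$ is spanned by
$$[z_2,z_1,z_1]=z_2z_1^2+z_1(z_1z_2-2z_2z_1)$$
and by the element obtained by exchanging the indices. Since $\chi(z_1^2)=0$ and $\chi(z_1z_2-2z_2z_1)=3=0$, condition (B) holds. ∎

**Theorem 3.4.** *Let $K$ be any field, $k\ge2$, and let $N,N'$ be natural numbers. There is a standard Lie algebra over $K$ with $h_k=N$ and $h_{k+1}=N'$ if and only if*
$$N'\le\binom N2+c(k,p)N.$$

*Proof.* Necessity is Theorem 2.4. For sufficiency it is enough to attain the bound, because we can then factor out any subspace of $L_{k+1}$ together with all the higher components.

Propositions 3.1 and 3.3 do this for $K=\mathbf Q$, and for $(k,p)=(3,3),(4,5),(5,3)$.

In every other case $c(k,p)=c(k,0)$. Let $I$ be the subspace obtained over $\mathbf Q$, and let $J$ be its intersection with the free Lie ring over $\mathbf Z$. Since $J$ is a direct summand, $J\otimes K$ has codimension $N$ in $F_k$. The bracket $J\otimes F_1\to F_{k+1}$ is given by an integer matrix, whose rank over $K$ is at most its rank over $\mathbf Q$. So $F/(J\otimes K)$ attains the bound. ∎

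**Remark.** Theorem 3.4 describes pairs of consecutive values. In contrast with the commutative case, these inequalities do not characterize whole sequences. For instance $(2,1,2,3,7)$ satisfies them, while two generators force $h_5\le6$ by Witt's formula. We do not solve the problem for whole sequences here.

## 4. Upper bounds for the lower central series.

**Definition.** For a group $G$ put
$$r_k(G,p):=\dim\big((\gamma_kG/\gamma_{k+1}G)\otimes K\big),$$
where $K$ is the prime field of characteristic $p$.

**Theorem 4.1.** *Let $G$ be any group, $k\ge2$, and let $r_k(G,p)=N$ be finite. Then*
$$r_{k+1}(G,p)\le\binom N2+c(k,p)N.$$
*For all $k$ and $N$, equality holds for some finitely generated nilpotent group if $p=0$, and for some finite $p$-group if $p>0$.*

*Proof.* The inequality is Theorem 2.4.

Let $I\subseteq F_k$ be the subspace over the prime field for which $F/(I)$ attains the bound. Let $J$ be its inverse image in the component $F_k^{\mathbf Z}$ of the free Lie ring. Let $\Phi$ be the free nilpotent group of class $k+1$ on the same letters. By the theorem of Magnus and Witt [M-K-S], its lower central factors are $F_1^{\mathbf Z},\dots,F_{k+1}^{\mathbf Z}$, with the bracket induced by the commutator.

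The group $\gamma_k\Phi$ is abelian. Lift a basis of $J$ to it, and let $R$ be the subgroup generated by these lifts and by $[J,F_1^{\mathbf Z}]\subseteq\gamma_{k+1}\Phi$. Then $R$ is normal. Since the lifts are independent modulo $\gamma_{k+1}\Phi$, we have $R\cap\gamma_{k+1}\Phi=[J,F_1^{\mathbf Z}]$.

So the factors of $G:=\Phi/R$ in degrees $k$ and $k+1$ are $F_k^{\mathbf Z}/J$ and $F_{k+1}^{\mathbf Z}/[J,F_1^{\mathbf Z}]$, and equality holds.

If $p>0$, then $\gamma_kG$ is a finite $p$-group. Finitely generated nilpotent groups are residually finite, so $\gamma_kG$ embeds in a finite quotient of $G$. It then embeds in the Sylow $p$-factor of this quotient, which is the required group. ∎

**Corollary 4.2.** *Let $G$ be finitely generated, and let $d_k$ be the minimal number of generators of $\gamma_kG/\gamma_{k+1}G$. Then*
$$d_{k+1}\le\binom{d_k}2+c_kd_k,$$
*where $c_2=2$, $c_3=c_4=3$, $c_5=4$, and $c_k=k-2$ for $k\ge6$. This is sharp for all $k\ge 2$ and all $d_k$.*

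*Proof.* We have $d_k=\max_pr_k(G,p)$ and $c_k=\max_pc(k,p)$, where $p$ runs over the primes. ∎

For example, if $k\ge6$ and the $k$-th factor is cyclic, then the next factor can need $k-2$ generators and no more.

When $k=2$ we can also prescribe $h_1$, and then a single algebra is extremal in all degrees. We need two known results.

**Theorem 4.3. Cartier–Foata (1969)** [C-F]. *Let $\Gamma$ be a graph on $X$. The quotient of $K\langle X\rangle$ in which adjacent letters commute has Hilbert series $1/\sum_C(-t)^{|C|}$, where $C$ runs over the cliques of $\Gamma$, the empty one included.*

**Theorem 4.4. Bigatti (1993)** [Bi, Theorem 2.1]. *Let $\mathbf B$ be a set of commutative monomials of one degree, closed under replacing a variable by an earlier one. Let $\mathbf L$ consist of the $|\mathbf B|$ lexicographically largest monomials of that degree. For every $i$, the number of monomials involving only the first $i$ variables is no larger in $\mathbf L$ than in $\mathbf B$.*

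**Definition.** For $N\le\binom n2$, let $\mathbf S_{n,N}$ consist of the first $N$ pairs of the list
$$(1,2),(1,3),\dots,(1,n),(2,3),\dots,(n-1,n).$$
Let $L^{n,N}$ be the Lie algebra on $x_1,\dots,x_n$ with the relations $[x_i,x_j]=0$ for all the other pairs.

**Theorem 4.5.** *Let $L$ be standard with $h_1=n$ and $h_2=N$. Then $h_d\le\dim L^{n,N}_d$ for all $d$. These sharp bounds are determined by*
$$\prod_{d\ge2}(1-t^d)^{\dim L_d^{n,N}}=1-\sum_{(i,j)\in\mathbf S_{n,N}}\frac{t^2}{(1-t)^j}.$$

*Proof.* By Proposition 1.2 we may assume $L=F/(I)$ with $I\subseteq F_2$ Borel normed. Then $I$ is spanned by brackets of letters. Let $\mathbf S$ be the set of pairs $i<j$ with $[x_i,x_j]\notin I$. By Lemma 1.3.i, $\mathbf S$ is closed under lowering an entry, as long as the entries remain distinct. The same is true of $\mathbf S_{n,N}$.

For fixed $i$, the pairs $(i,j)\in\mathbf S$ are those with $i<j\le g_i$, for some $g_i\ge i$. The letters $x_j$ with $j>g_i$ commute with $x_i$ and with each other. Count the cliques of commuting letters by their smallest index, and apply Theorem 4.3 to the enveloping algebra of $L$. By the Poincaré–Birkhoff–Witt theorem,
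$$\prod_{d\ge1}(1-t^d)^{h_d}=1-t\sum_{i=1}^n(1-t)^{n-g_i}=(1-t)^n-t^2\sum_{(i,j)\in\mathbf S}(1-t)^{n-j}.$$
Thus $\prod_{d\ge2}(1-t^d)^{h_d}=1-W_{\mathbf S}$, where $W_{\mathbf S}:=\sum_{(i,j)\in\mathbf S}t^2(1-t)^{-j}$.

Again by Poincaré–Birkhoff–Witt, this says that $h_2,h_3,\dots$ are the dimensions of the components of the free Lie algebra on a graded space with Hilbert series $W_{\mathbf S}$. So they are nondecreasing functions of the coefficients of $W_{\mathbf S}$.

The map $(i,j)\mapsto X_iX_{j-1}$ sends $\mathbf S$ and $\mathbf S_{n,N}$ to sets $\mathbf B$ and $\mathbf L$ as in Theorem 4.4, in $n-1$ variables. Hence, when the second entries of the pairs are listed in increasing order, those of $\mathbf S_{n,N}$ are termwise at least those of $\mathbf S$. The coefficients of $(1-t)^{-j}$ are nondecreasing in $j$. Therefore $W_{\mathbf S}\le W_{\mathbf S_{n,N}}$ coefficientwise. ∎

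**Remark.** By Duchamp–Krob [D-K], $L^{n,N}$ is the graded Lie algebra of a right-angled Artin group, so these bounds are sharp for groups too. The case $d=3$ is closely related to Rai's estimates for Schur multipliers [R]. A commutative counterpart of Theorem 4.5 is the maximality of the deviations of lex-segment ideals [B-D-G-M-S].
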